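\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ex}[teor]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\down}{{\downarrow}}

\title[Semigroups with at most $n$ star operations]{The number of numerical semigroups with at most $n$ star operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

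\begin{document}

\begin{abstract}
We determine the asymptotic behaviour of the number $\Xi(n)$ of nonsymmetric numerical semigroups with at most $n$ star operations. We show that $\Xi(n)=cn+O(\sqrt{n})$, where $c=0.719\ldots$ is given by a series indexed by the symmetric semigroups, and that the error term is optimal. We also identify the semigroups that account for the main term.
\end{abstract}

\maketitle

\section{Introduction}
Star operations are a classical tool in the ideal theory of integral domains \cite[Chapter 32]{gilmer}, and their definition carries over to semigroups \cite{kkp}. The problem of counting them was taken up by Houston, Mimouni and Park, for Noetherian domains \cite{hmp-noeth} and for integrally closed domains \cite{hmp-ic}. Numerical semigroups are the combinatorial counterpart of the one-dimensional Noetherian case. Each of them has finitely many star operations, and it has just one exactly when it is symmetric.

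Spirito proved that, for every $n>1$, only finitely many numerical semigroups have exactly $n$ star operations \cite{sp-finite}, and he went on to study the growth of the number $\Xi(n)$ of nonsymmetric numerical semigroups with at most $n$ of them. His formula for semigroups of multiplicity $3$ \cite{sp-three} gives $\Xi(n)\geq\frac23n-O(1)$, while his estimates through antichains of nondivisorial ideals give $\Xi(n)\leq n^{O(\log\log n)}$ \cite{sp-anti}. These results are surveyed in \cite{sp-survey}, together with computer experiments suggesting that the number of star operations grows linearly along some families of multiplicity $4$. As far as we know, it has remained open even whether $\Xi$ is bounded by a polynomial.

In this paper, we find the asymptotic behaviour of $\Xi$. We show in Theorem \ref{teor:main} that $\Xi(n)=cn+O(\sqrt n)$ for an explicit constant $c$, and that the error term cannot be improved; the constant lies between $0.719$ and $0.72$ (Proposition \ref{prop:value}). The proof has two parts. We first show (Theorem \ref{teor:structure}) that all but $O(\sqrt n)$ of the semigroups counted by $\Xi(n)$ either have multiplicity $3$ or are obtained by duplicating a symmetric semigroup $T$ along its maximal ideal. We then show (Theorem \ref{teor:linear}) that, for each $T$, the number of star operations on these duplications is eventually a linear function of the parameter, and we compute its slope. It follows that the semigroups of multiplicity $\mu$ form a positive proportion of the total if and only if $\mu=3$ or $\mu\geq4$ is even (Corollary \ref{cor:mult}), and that more than $28\%$ of the positive integers are not the number of star operations of any numerical semigroup (Corollary \ref{cor:density}).

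\section{Notation and preliminaries}
\subsection{Numerical semigroups}
A \emph{numerical semigroup} is a submonoid $S$ of $\N=\{0,1,\ldots\}$ with finite complement; see \cite{rgs} for the basic theory. We write $G(S):=\N\setminus S$ for the set of \emph{gaps}, $g(S):=|G(S)|$ for the \emph{genus}, $F(S):=\max(\Z\setminus S)$ for the \emph{Frobenius number} and $\mu(S):=\min(S\setminus\{0\})$ for the \emph{multiplicity}. A \emph{hole} of $S$ is an integer $h$ such that neither $h$ nor $F(S)-h$ is in $S$. Every hole is a gap, and $S$ is \emph{symmetric} if it has no holes. We have $F(S)\leq 2g(S)-1$, with equality if and only if $S$ is symmetric.

For $X\subseteq\Z$ and $d\geq1$ we set $d\cdot X:=\{dx\mid x\in X\}$. We denote by $S/d$ the numerical semigroup $\{x\mid dx\in S\}$.

An \emph{ideal} of $S$ is a nonempty set $I\subseteq\Z$, bounded below, such that $I+S\subseteq I$. It is \emph{principal} if it is a translate of $S$. We denote by $\cF(S)$ the set of ideals, ordered by inclusion. An ideal $I$ contains every integer larger than $\min I+F(S)$; in particular, any two ideals differ by finitely many elements.

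\subsection{Star operations}
A \emph{star operation} on $S$ is an extensive, order-preserving and idempotent map $\ast\colon\cF(S)\to\cF(S)$ that commutes with translations and fixes $S$. Its fixed points are the \emph{$\ast$-closed} ideals. Every ideal lies in a translate of $S$, and only finitely many ideals lie between two given ones. Hence star operations correspond bijectively, through their closed ideals, to the subsets of $\cF(S)$ that contain $S$ and are stable under translations and finite intersections.

We denote by $\sigma(S)$ the number of star operations on $S$, and by $\cS(n)$ the set of nonsymmetric numerical semigroups with $\sigma(S)\leq n$. Thus $\Xi(n)=|\cS(n)|$. The number of elements of $\cS(n)$ of multiplicity $\mu$ is denoted by $\Xi_\mu(n)$.

\subsection{The poset of gaps}
A \emph{down-set} of a poset is a (possibly empty) subset that contains, along with any element, all the smaller ones. The down-set generated by $X$ is denoted by $\down X$. We order $G(S)$ by setting $x\preceq y$ if $y-x\in S$. The down-sets of $G(S)$ are the complements in $\N$ of the ideals with minimum $0$; let $\nu(S)$ be their number.

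\begin{lemma}\label{lemma:series}
For all $a,\varepsilon>0$, the series $\sum_Tg(T)^a2^{-\varepsilon\nu(T)}$, taken over all numerical semigroups $T$, converges.
\end{lemma}
\begin{proof}
The empty set and the sets $\down\{x\}$ are down-sets of $G(T)$, and so is every subset of $\{1,\ldots,\mu(T)-1\}$. Hence $\nu(T)\geq g(T)+1$ and $\nu(T)\geq2^{\mu(T)-1}$. Now $T$ is determined by $\mu(T)$ and by the number of gaps in each nonzero class modulo $\mu(T)$. Therefore at most $(1+\log_2v)v^{\log_2v}$ semigroups satisfy $\nu(T)=v$, and each of them contributes at most $v^a2^{-\varepsilon v}$.
\end{proof}

\subsection{Symmetric semigroups}\label{sect:sym}
Let $T\neq\N$ be a symmetric semigroup. We shall always write
\[
f:=F(T),\qquad M:=T\setminus\{0\},\qquad T':=T\cup\{f\}.
\]
Then $f\geq1$, $T'$ is a numerical semigroup, and $M$ is an ideal of $T'$. The following facts are standard.

\begin{lemma}\label{lemma:sym}
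Let $A$ be an ideal of $T$.
\begin{enumerate}[(a)]
\item If $z\notin A$, then $A\subseteq T+z-f$. If moreover $A$ is an ideal of $T'$, then $A\subseteq M+z-f$.
\item $A$ is an ideal of $T'$ if and only if it is not a principal ideal of $T$.
\item A principal ideal of $T$ is not the intersection of two strictly larger ideals.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\in A$ and $z\notin A$, then $z-a\notin T$, and so $f-z+a\in T$. If $A$ is an ideal of $T'$, we also have $z-a\neq f$. This gives (a). In particular, if $x\in A$ and $x+f\notin A$, then $A=T+x$. This proves (b). It also shows that every ideal properly containing $T+x$ contains $x+f$, which proves (c).
\end{proof}

\subsection{Multiplicity three}
The only result on star operations that we use without proof is the following.

\begin{teor}[Spirito \cite{sp-three}]
Let $S=\langle3,3a_1+1,3a_2+2\rangle$ be a numerical semigroup of multiplicity $3$, minimally generated by these three elements. Then
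\[
\sigma(S)=\binom{a_1+a_2+1}{2a_1-a_2}.
\]
\end{teor}

These are exactly the nonsymmetric semigroups of multiplicity $3$. Setting $p:=2a_1-a_2$ and $q:=2a_2-a_1+1$, they correspond to the pairs $(p,q)$ of positive integers with $q-p\equiv1\bmod3$, and $\sigma(S)=\binom{p+q}{p}$. Counting separately the pairs with $\min(p,q)$ equal to $1$, equal to $2$, and at least $3$, we get
\begin{equation}\label{eq:three}
\Xi_3(n)=\frac23n+\frac{2\sqrt2}{3}\sqrt n+O(n^{1/3}\log n).
\end{equation}

\section{Star operations and down-sets of gaps}
In this section, $S$ is a nonsymmetric numerical semigroup. We denote by $\cQ(S)$ the set of down-sets of $G(S)$ that contain at least one hole, ordered by inclusion. Our first lower bound is a version of the antichain method of \cite{sp-anti}.

\begin{prop}\label{prop:downsets}
For every subposet $\cP$ of $\cQ(S)$, the number of down-sets of $\cP$ is at most $\sigma(S)$. In particular, an antichain of $\cQ(S)$ has at most $\log_2\sigma(S)$ elements.
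\end{prop}
\begin{proof}
Let $F:=F(S)$. For $D\in\cQ(S)$, the set
\[
I_D:=\{F-x\mid x\in D\}\cup\{y\in\Z\mid y>F\}
\]
is an ideal, and the largest integer outside it is $F$. It contains a hole, so $I_D\nsubseteq S$.

Given a down-set $\cU$ of $\cP$, consider the star operation whose closed ideals are the finite intersections of translates of $S$ and of the ideals $I_E$, for $E\in\cU$. Suppose that $D\in\cP$ and that $I_D$ is closed. Then one of these translates, say $J+t$, contains $I_D$ but not $F$. The largest integer outside $J+t$ is thus $F$, which forces $t=0$. Since $I_D\nsubseteq S$, we have $J=I_E$ with $E\in\cU$. Hence $D\subseteq E$, and $D\in\cU$. Therefore the star operation determines $\cU$.
\end{proof}

If all the small elements of $S$ are multiples of some $d\geq2$, we can vary the gaps of one residue class independently of the others, and so find a product inside $\cQ(S)$. Counting monotone maps on one factor gives a polynomial whose degree is the size of that factor. This way of counting closure operations is used for Pr\"ufer domains in \cite[Section 6]{sp-prufer}.

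\begin{prop}\label{prop:product}
Let $0<\rho<d$ be integers, and let $b$ be the least element of $S$ not divisible by $d$. Set $T:=S/d$, $g:=g(T)$ and $N:=\lfloor b/d\rfloor$, and suppose that $N\geq3g$. If $\cQ(S)$ has $r$ distinct elements containing no integer congruent to $\rho$ modulo $d$, then
\[
\sigma(S)\geq\binom{N-3g}{r}\left(2^{\nu(T)}-1\right)^r.
\]
\end{prop}
\begin{proof}
The elements of $C:=\{\rho+dx\mid0\leq x<N\}$ are smaller than $b$, and every element of $S$ smaller than $b$ is in $d\cdot T$. Hence $C$ is a down-set of $G(S)$, and $\rho+dx\preceq\rho+dy$ if and only if $y-x\in T$.

Let $g\leq t\leq N-2g$. Take an ideal $A$ of $T$ with minimum $0$, and let $\delta:=|\N\setminus A|\leq g$. The set $X:=\N\setminus(A+t-\delta)$ has $t$ elements, and each of them is at most $t+F(T)<N$. Thus $\rho+d\cdot X$ is a down-set of $C$. As $A$ varies, we obtain a set $\cL_t$ of $\nu(T)$ distinct down-sets of $C$, all of cardinality $t$. Let $\cL$ be the union of the $\cL_t$.

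List the given elements of $\cQ(S)$ as $D_1,\ldots,D_r$, in order of nondecreasing cardinality. They are disjoint from $C$, so the sets $D_i\cup E$, with $E\in\cL$, form a subposet $\cP$ of $\cQ(S)$ isomorphic to $\{D_1,\ldots,D_r\}\times\cL$. Choose $t_1>\cdots>t_r$ in the range above, and nonempty subsets $\mathcal A_i\subseteq\cL_{t_i}$. Then
\[
\{D_i\cup E\in\cP\mid |E|<t_i\text{ or }E\in\mathcal A_i\}
\]
is a down-set of $\cP$, from which the $t_i$ and the $\mathcal A_i$ can be recovered. The claim follows from Proposition \ref{prop:downsets}.
\end{proof}

\section{Semigroups with few star operations}
Throughout this section, $n$ is larger than a suitable absolute constant, $k:=\lfloor\log_2n\rfloor$, and $S\in\cS(n)$. All implied constants are absolute. By Proposition \ref{prop:downsets}, $\cQ(S)$ has no antichain with $k+1$ elements.

We write $\mu:=\mu(S)$ and $F:=F(S)$. Let $h$ be the smallest hole of $S$, let $h':=F-h\geq h$, and set
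\[
P:=\{x\in G(S)\mid x\npreceq h\}.
\]
Every gap larger than $h$ is in $P$. Moreover,
\begin{equation}\label{eq:dich}
x\in G(S)\setminus P\quad\Longrightarrow\quad h'+x\in P.
\end{equation}
Indeed, if $h-x\in S$ then $h'+x=F-(h-x)$ is a gap, and it is larger than $h$.

\begin{lemma}\label{lemma:P}
With the notation above:
\begin{enumerate}[(a)]
\item $\mu=O(\log k)$;
\item $P$ does not contain two sets $X,Y$ of cardinality $k$ such that every element of $X$ is incomparable with every element of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) (Compare \cite{sp-anti}.) Let $w:=\lfloor\mu/2\rfloor$. By \eqref{eq:dich}, one of the intervals $[1,\mu-1]$ and $[h'+1,h'+\mu-1]$ contains a set $Z$ of $w$ elements of $P$. Their differences are smaller than $\mu$, so $Z$ is an antichain. For $Z'\subseteq Z$, the set $\down(Z'\cup\{h\})\in\cQ(S)$ meets $Z$ exactly in $Z'$. Hence $k\geq\binom{w}{\lfloor w/2\rfloor}\geq2^w/(w+1)$.

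(b) Suppose that $X$ and $Y$ exist. Let $X_i$ and $Y_i$ be the sets of their $i$ smallest elements, in the usual order of $\Z$. The set $\down(X_i\cup Y_{k-i}\cup\{h\})$ meets $X$ in $X_i$ and $Y$ in $Y_{k-i}$. For $0\leq i\leq k$, these sets form an antichain of $\cQ(S)$ with $k+1$ elements, a contradiction.
\end{proof}

\begin{defin}
The \emph{period} of $S$ (with respect to $n$) is the greatest common divisor $d$ of $S\cap[0,2k\mu]$.
\end{defin}

The period divides $\mu$. The next result is the main restriction on the elements of $\cS(n)$.

\begin{prop}\label{prop:period}
The period $d$ is at most $3$, and $S$ contains every multiple of $d$ that is at least $2k\mu^2$. In particular, it contains every multiple of $d$ that is at least $k^2$.
\end{prop}
\begin{proof}
Suppose that $d\geq4$, and let $i\in\{1,2,3\}$. The integers $i+t\mu$, for $0\leq t<2k$, are gaps. If $i+k\mu\in P$, then
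\[
\{i+t\mu\mid k\leq t<2k\}\subseteq P.
\]
Otherwise $i+t\mu\preceq h$ for $0\leq t<k$, and \eqref{eq:dich} gives
\[
\{h'+i+t\mu\mid0\leq t<k\}\subseteq P.
\]
Two values of $i$ fall in the same case; call $X$ and $Y$ the corresponding sets. If $x\in X$ and $y\in Y$, then $|x-y|$ is smaller than $k\mu$ and is not divisible by $d$, so it is not in $S$. This contradicts Lemma \ref{lemma:P}(b).

The elements of $S\cap[0,2k\mu]$ generate the group $d\Z/\mu\Z$, and so each class of this group contains a sum of fewer than $\mu$ of them. This proves the second claim. The last one follows from Lemma \ref{lemma:P}(a).
\end{proof}

For $0\leq i<d$, let $b_i$ be the least element of $S$ congruent to $i$ modulo $d$.

\begin{lemma}\label{lemma:count}
Given $d$ and $b_0,\ldots,b_{d-1}$, there are at most $\exp(O((\log\log n)^2))=n^{o(1)}$ possibilities for $S\in\cS(n)$.
\end{lemma}
\begin{proof}
The semigroup $S$ is determined by $\mu$ and by its least element in each class modulo $\mu$. If such an element is congruent to $i$ modulo $d$, it lies in $[b_i,b_i+k^2+\mu)$ by Proposition \ref{prop:period}. This leaves at most $(k^2+\mu)^\mu$ choices for each $\mu$, and $\mu=O(\log k)$.
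\end{proof}

In particular, only $n^{o(1)}$ elements of $\cS(n)$ have period $1$. If $d\geq2$, let $b$ be the least element of $S$ not divisible by $d$. Since $d\leq3$, every $b_i$ is at most $2b$, so the semigroups with $b\leq k^3$ also number $n^{o(1)}$. If $b>k^3$, then $g(S/d)\leq k^2$ shows that, in the notation of Proposition \ref{prop:product},
\begin{equation}\label{eq:N}
N-3g\geq b/4.
\end{equation}

\begin{prop}\label{prop:d3}
At most $n^{1/3+o(1)}$ elements of $\cS(n)$ have period $3$ and multiplicity larger than $3$.
\end{prop}
\begin{proof}
We may suppose that $b>k^3$. All congruences are modulo $3$. By Proposition \ref{prop:period}, the gaps congruent to $0$ are smaller than $k^2$, and those congruent to $b$ are smaller than $b+k^2$.

The integers strictly between $h$ and $b$ that are not multiples of $3$ are in $P$, and two of them in different classes are incomparable. By Lemma \ref{lemma:P}(b), it follows that $h\geq b-3k$. Thus $F\geq2h\geq2b-6k$, and so $F\equiv2b$. The gaps $h$ and $h'$ are too large to be multiples of $3$, and their sum is $F$; hence $h\equiv h'\equiv b$. Let $b'$ be the least element of $S$ congruent to $2b$. Then $F-b'$ is a multiple of $3$ outside $S$, and therefore
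\begin{equation}\label{eq:bprime}
2b-6k-k^2<b'\leq2b.
\end{equation}

Let $G'$ be the set of gaps not congruent to $2b$. We claim that $G'$ is a down-set of $G(S)$. Let $y\in G'$, and let $z\equiv2b$ be a gap. If $y\equiv0$, then $y-z\equiv b$ and $y-z<k^2<b$. If $y\equiv b$, then $y-z\equiv2b$ and $y-z<b+k^2<b'$. In both cases $y-z\notin S$, as claimed.

Next we find two elements of $G'\cap P$, using the fact that $3$ is a gap.
\begin{itemize}
\item If $h-3\notin S$, we take $3$ and $h-3$.
\item If $h-3\in S$ and $h'>h$, we take $h'$ and, by \eqref{eq:dich}, $h'+3$.
\item If $h-3\in S$ and $h'=h$, then $F-6=2(h-3)\in S$, so $6$ is a gap. By \eqref{eq:dich}, we can take $h'+3$ and one of $6$ and $h'+6$.
\end{itemize}
Call these elements $z_1<z_2$. The sets $\down\{h\}$, $\down\{h,z_1\}$ and $\down\{h,z_1,z_2\}$ are three distinct elements of $\cQ(S)$ contained in $G'$. By Proposition \ref{prop:product} and \eqref{eq:N}, we get $b=O(n^{1/3})$. By \eqref{eq:bprime} there are $O(k^2)$ choices of $b'$ for each $b$, and Lemma \ref{lemma:count} concludes the proof.
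\end{proof}

In period $2$ we meet a special case of the numerical duplication of D'Anna and Strazzanti \cite{dup}.

\begin{defin}
Let $T\neq\N$ be a symmetric semigroup, with $f$ and $M$ as in Section \ref{sect:sym}. For $j\geq2f$, we set
\[
S(T,j):=2\cdot T\cup(2\cdot M+2j+1).
\]
We say that a semigroup is \emph{linear} if it is equal to $S(T,j)$ for some $T$ and some $j>2f$.
\end{defin}

Since $2j+1\in T$, the set $S(T,j)$ is a numerical semigroup. It has multiplicity $2\mu(T)$, and it determines both $T$ and $j$. Its Frobenius number is $2f+2j+1$, so $2f$ is a hole and $S(T,j)$ is not symmetric.

\begin{prop}\label{prop:d2}
All but $O(\sqrt n)$ of the elements of $\cS(n)$ of period $2$ are linear.
\end{prop}
\begin{proof}
We may suppose that $b>k^3$. Let $T:=S/2$. The even gaps of $S$ are smaller than $k^2$, so they form a down-set of $G(S)$ isomorphic to $G(T)$. Since $b-2$ is a gap, $F$ is odd. Thus one of $h,h'$ is even, and
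\[
H:=\{x\mid 2x\text{ is a hole of }S\}
\]
is a nonempty subset of $G(T)$. For $x\in\Z$ we have
\begin{equation}\label{eq:odd}
F-2x\in S\iff x\notin T\cup H.
\end{equation}
Hence $T$ and $H$ determine the odd part of $S$ up to translation, and $S$ is determined by $T$, $H$ and $b$.

Let $r$ be the number of down-sets of $G(T)$ that meet $H$. They give $r$ elements of $\cQ(S)$ containing no odd number, to which we apply Proposition \ref{prop:product} and \eqref{eq:N}.

If $r\geq3$, using three of them we get $b=O(n^{1/3})$. By Lemma \ref{lemma:count}, this case accounts for at most $n^{1/3+o(1)}$ semigroups.

If $r=2$, we get $b=O(2^{-\nu(T)}\sqrt n)$. The sets $\down\{x\}$, for $x\in H$, are distinct, so $|H|\leq2$ and there are at most $g(T)^2$ choices for $H$. By Lemma \ref{lemma:series}, the number of semigroups in this case is
\[
O\Bigl(\sqrt n\,\sum_Tg(T)^22^{-\nu(T)}\Bigr)=O(\sqrt n).
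\]

If $r=1$, then $\down\{x\}=G(T)$ for every $x\in H$. Hence $H=\{F(T)\}$ and $F(T)-y\in T$ for every gap $y$ of $T$; that is, $T\neq\N$ is symmetric. Now \eqref{eq:odd} says that $F-2x\in S$ if and only if $f-x\in M$. Thus the odd part of $S$ is $2\cdot M+F-2f$. Since $F\geq k^3-2$ and $f<k^2$, the semigroup $S$ is linear.
\end{proof}

Putting together the three possible periods, we have proved the following.

\begin{teor}\label{teor:structure}
All but $O(\sqrt n)$ of the elements of $\cS(n)$ have multiplicity $3$ or are linear.
\end{teor}

\section{The linear families}
In this section, $T\neq\N$ is a symmetric semigroup, and $f$, $M$, $T'$ are as in Section \ref{sect:sym}. The word ``principal'' refers to ideals of $T$. We shall split an ideal of $S(T,j)$ into its even and odd parts, and so we begin by studying pairs of ideals of $T$. Pairs are ordered, intersected and translated componentwise.

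Let $\Omega$ be the set of pairs $(A,B)$ of ideals of $T$ such that $B+M\subseteq A$, and let $\Omega'$ be the subset where $A$ is not principal. By Lemma \ref{lemma:sym}(b), $\Omega'$ is stable under finite intersections.

\begin{defin}
A \emph{system} is a set $\cW\subseteq\Omega$ that contains $(M,T)$ and is stable under translations, under finite intersections, and under replacing the second component by a smaller ideal. A pair $(A,B)\in\cW$ is \emph{extremal} if $\cW$ contains no pair $(A,B')$ with $B'\supsetneq B$. A \emph{boundary system} is a system contained in $\Omega'$. We denote by $\beta(T)$ the number of boundary systems.
\end{defin}

The condition $B+M\subseteq A$ bounds $\min B$ from below in terms of $A$. Hence every pair of a system lies below an extremal pair with the same first component.

Boundary systems can be described by finite data. Let
\[
\Pi:=\{(A,B)\in\Omega'\mid0\in B\setminus A\}.
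\]
If $(A,B)\in\Pi$, then $T\subseteq B$ and $M\subseteq B+M\subseteq A\subseteq M-f$, the last inclusion by Lemma \ref{lemma:sym}(a). Thus $\Pi$ is a finite poset with minimum $(M,T)$. For a nonempty down-set $\cD$ of $\Pi$, set
\[
\cC_\cD:=\{(A,B)\in\Omega'\mid(A-z,B-z)\in\cD\text{ for every }z\in B\setminus A\}.
\]
We say that $\cD$ is \emph{admissible} if its maximal elements belong to $\cC_\cD$.

\begin{lemma}\label{lemma:boundary}
The map $\cD\mapsto\cC_\cD$ is a bijection from the admissible down-sets of $\Pi$ onto the boundary systems. Moreover, every boundary system contains all the pairs $(A,B)\in\Omega'$ with $B\subseteq A$, and its extremal pairs satisfy $\min B\leq\min A+f$.
\end{lemma}
\begin{proof}
The set $\cC_\cD$ contains $(M,T)$, and it is stable under translations and under shrinking the second component. An element of $(B_1\cap B_2)\setminus(A_1\cap A_2)$ lies in some $B_i\setminus A_i$; since $\cD$ is a down-set, $\cC_\cD$ is also stable under intersections. If $\cD$ is admissible, then $\cD=\down(\cC_\cD\cap\Pi)$, and so the map is injective.

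Conversely, let $\cC$ be a boundary system and let $\cD:=\down(\cC\cap\Pi)$. Stability under translations gives $\cC\subseteq\cC_\cD$, and so $\cD$ is admissible. Let $(A,B)\in\cC_\cD$. For each $z\notin A$ there is a pair $(A_z,B_z)\in\cC$ above $(A,B)$ with $z\notin A_z$. Indeed, if $z\in B$ this follows from the definitions, while if $z\notin B$ we can take $(M+z-f,T+z-f)$, by Lemma \ref{lemma:sym}(a). Since each $A_z\setminus A$ is finite, $A$ is the intersection of finitely many $A_z$. Intersecting the corresponding pairs and shrinking the second component, we get $(A,B)\in\cC$. Hence $\cC=\cC_\cD$.

If $B\subseteq A$, the condition defining $\cC_\cD$ is vacuous. Finally, if $\min B>\min A+f$ then $B\subsetneq A$, and since $(A,A)\in\cC_\cD$ the pair $(A,B)$ is not extremal.
\end{proof}

The pairs whose first component is principal are described by a second invariant.

\begin{defin}
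Let $R$ be a numerical semigroup. A \emph{cut} of $R$ is a nonempty proper down-set $\cV$ of $\cF(R)$. Its \emph{position} is the least value of $\min B$, for $B\in\cV$. We denote by $\alpha(R)$ the number of cuts of position $0$.
\end{defin}

The position exists, since otherwise every ideal would lie in a member of $\cV$. A cut of position $p$ contains $R+p$. Hence it contains every ideal with minimum larger than $p+F(R)$, and it is generated by its maximal elements, whose minima lie in $[p,p+F(R)]$ if $R\neq\N$. In particular, $\alpha(R)$ is finite. We write $\cV-x$ for $\{B-x\mid B\in\cV\}$; by translation, there are $\alpha(R)$ cuts in each position. By Lemma \ref{lemma:sym}(b), the cuts of $T$ with no principal maximal element correspond to the cuts of $T'$, so there are $\alpha(T')$ of them in each position. We set
\[
\lambda(T):=\bigl(\alpha(T)+\alpha(T')\bigr)\beta(T).
\]

\begin{lemma}\label{lemma:slope}
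We have $\beta(T)\geq4^{g(T)}$ and $\lambda(T)\geq2^{\nu(T)}4^{g(T)}$.
\end{lemma}
\begin{proof}
Let $g:=g(T)$. The set $(M-f)\setminus M$ has $f=2g-1$ elements. Adding them to $M$ in decreasing order, we obtain a chain $M=A_1\subsetneq\cdots\subsetneq A_{2g}=M-f$ of ideals of $T'$, none of which contains $0$. The pairs $(A_s,A_t\cup\{0\})$, for $1\leq t\leq s\leq2g$, lie in $\Pi$, and for each of them $B\setminus A=\{0\}$. Thus every nonempty set of these pairs generates an admissible down-set.

The down-sets of the triangle $\{(s,t)\mid1\leq t\leq s\leq2g\}$ correspond to the subsets of $\{1,\ldots,2g\}$: the lengths of the nonempty rows $t=1,2,\ldots$ form an arbitrary strictly decreasing sequence. So we have found $4^g-1$ admissible down-sets. None of them contains $(M-f,T'-f)$, so $\Pi$ itself is one more, and $\beta(T)\geq4^g$.

Define $\deg B:=|\N\setminus B|-|B\setminus\N|$. This function is strictly decreasing on $\cF(T)$, and $\deg(B+1)=\deg B+1$. Hence the ideals of degree $0$ form an antichain with $\nu(T)$ elements. Its nonempty subsets generate cuts, no two of which are translates of each other. Thus $\alpha(T)\geq2^{\nu(T)}-1$, while $\alpha(T')\geq1$.
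\end{proof}

Now fix $j\geq2f$, and let $u:=2j+1$ and $S:=S(T,j)$. Every ideal of $S$ can be written uniquely as
\[
[A,B]:=2\cdot A\cup(2\cdot B-u),
\]
with $A,B\in\cF(T)$. Such a set is an ideal of $S$ if and only if both $(A,B)$ and $(B,A+u)$ are in $\Omega$. We have
\begin{gather*}
[A,B]+2=[A+1,B+1],\qquad[A,B]+u=[B,A+u],\\
S-u=[M,T],\qquad S=[T,M+u].
\end{gather*}
For a star operation $\ast$ on $S$, let $\cW(\ast)$ be the set of pairs $(A,B)$ of ideals of $T$ such that $[A,B']$ is a $\ast$-closed ideal for some $B'\supseteq B$.

\begin{prop}\label{prop:systems}
The map $\ast\mapsto\cW(\ast)$ is a bijection from the star operations on $S$ onto the systems $\cW$ that contain $(T,M+u)$ and contain $(B,A+u)$ for every extremal pair $(A,B)\in\cW$.
\end{prop}
\begin{proof}
The formulas above show that $\cW(\ast)$ is a system containing $(T,M+u)$. If $(A,B)$ is extremal, then $[A,B]$ is closed, and hence so is $[B,A+u]$.

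An ideal $I=[A,B]$ is closed if and only if $(A,B)$ and $(B,A+u)$ are both in $\cW(\ast)$. Indeed, the first condition says that some closed ideal containing $I$ has the same even part as $I$, and the second says the same for the odd part. Hence the map is injective.

Let $\cW$ be a system as in the statement, and consider the sets $[A,B]$ such that $(A,B)$ and $(B,A+u)$ are in $\cW$. They are ideals of $S$, and they include $[M,T]=S-u$. Their family is stable under finite intersections and under translation by $\pm2$ and by $u$, hence under all translations. So they are the closed ideals of a star operation $\ast$. Clearly $\cW(\ast)\subseteq\cW$, and equality holds because $\cW(\ast)$ contains every extremal pair of $\cW$.
\end{proof}

\begin{teor}\label{teor:linear}
Let $T\neq\N$ be a symmetric semigroup. There is an integer $\gamma(T)$, with $0\leq\gamma(T)\leq8f\lambda(T)$, such that
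\[
\sigma(S(T,j))=\lambda(T)(j-2f)+\gamma(T)\qquad\text{for every }j\geq2f.
\]
\end{teor}
\begin{proof}
For a boundary system $\cC$ and a cut $\cU$ of $T$, let
\[
\cW(\cC,\cU):=\cC\cup\{(T+x,B+x)\mid B\in\cU,\ x\in\Z\}.
\]
Every system containing $(T,M+u)$ has this form, for a unique pair $(\cC,\cU)$. We must count the pairs that come from a star operation. Consider the following conditions on $\cC$ and on a cut $\cV$; none of them involves $j$.
\begin{enumerate}[(E1)]
\item $\cW(\cC,\cV)$ is a system.
\item If $T+x$ is maximal in $\cV$, then $T+1-x\in\cV$.
\item $M\in\cV$; if $(A,T)$ is extremal in $\cC$, then $A\in\cV$; and if $B$ is a nonprincipal maximal element of $\cV$, then $(B,T)\in\cC$.
\end{enumerate}

\emph{Step 1: $(\cC,\cU)$ comes from a star operation if and only if $\cU$ satisfies} (E1), \emph{$\cU-j$ satisfies} (E2) \emph{and $\cU-u$ satisfies} (E3).

We rewrite the conditions of Proposition \ref{prop:systems}. The one on $(T,M+u)$ says that $M\in\cU-u$. Up to translation, there are four kinds of extremal pairs.
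\begin{itemize}
\item For $(A,B)$ with both components nonprincipal, Lemma \ref{lemma:boundary} and $u>2f$ give $A+u\subseteq B$. So $(B,A+u)\in\cC$ automatically.
\item For $(A,T)$ with $A$ nonprincipal, the condition is $A\in\cU-u$.
\item For $(T,B)$ with $B$ nonprincipal and maximal in $\cU$, the condition is $(B-u,T)\in\cC$.
\item For $(T,T+y)$ with $T+y$ maximal in $\cU$, the condition is $T+u-y\in\cU$. With $x:=y-j$, it reads $T+1-x\in\cU-j$.
\end{itemize}
This proves Step 1.

\medskip
\emph{Step 2: let $p$ be the position of $\cV$. Then:}
\begin{enumerate}[(i)]
\item (E1) fails if $p<0$ and holds if $p>f$;
\item (E2) holds if $p\leq-f$, while if $p\geq1$ it holds exactly when $\cV$ has no principal maximal element;
\item (E3) holds if $p<-2f$ and fails if $p>f+1$.
\end{enumerate}

(i) If $p<0$, then $f-p\in M$, so $p+M\nsubseteq T$ and $(T,T+p)\notin\Omega$. Let $p>f$. Every member of $\cV$ is then contained in $M$, so $\cW(\cC,\cV)\subseteq\Omega$, and only stability under intersections needs proof. Let $(A,B)$ be the intersection of two members $(A_1,B_1)$ and $(A_2,B_2)$. If $A=A_i$ for some $i$, it is obtained from $(A_i,B_i)$ by shrinking the second component. Otherwise $A$ is nonprincipal, by Lemma \ref{lemma:sym}(c). In that case, if $A_i=T+x$ is principal, then $A\subseteq M+x$ and $B_i\subseteq M+x$. We can therefore replace $(A_i,B_i)$ by $(M+x,B_i)\in\cC$ without changing the intersection. Thus $(A,B)\in\cC$.

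(ii) If $T+x$ is maximal in $\cV$, then $p\leq x\leq p+f$. For $p\leq-f$ this gives $1-x>p+f$, so $T+1-x\in\cV$. For $p\geq1$ it gives $1-x<p$, so $T+1-x\notin\cV$.

(iii) If $p>f+1$, then $M\notin\cV$, since $\min M\leq f+1$. Let $p<-2f$. Then $\cV$ contains every ideal with minimum at least $-f$. This includes $M$ and, by Lemma \ref{lemma:boundary}, every $A$ such that $(A,T)$ is extremal in $\cC$. A maximal element $B$ of $\cV$ has $\min B<-f$, so $T\subseteq B$; if $B$ is nonprincipal, it follows that $(B,T)\in\cC$.

\medskip
\emph{Step 3: counting.} By Steps 1 and 2, the position of $\cU$ must lie in $[0,u+f+1]$. Since $j\geq2f$, this range is the disjoint union of the intervals
\begin{gather*}
J_1:=[0,f],\qquad J_2:=[f+1,j-f],\qquad J_3:=[j-f+1,j],\\
J_4:=[j+1,u-2f-1],\qquad J_5:=[u-2f,u+f+1].
\end{gather*}
Both $J_2$ and $J_4$ have $j-2f$ elements. On $J_2$ all three conditions hold, so each position contributes $\alpha(T)\beta(T)$ pairs. On $J_4$ the only requirement is that $\cU$ has no principal maximal element, so each position contributes $\alpha(T')\beta(T)$ pairs. Together, these give $\lambda(T)(j-2f)$.

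On $J_1$ the only requirement is (E1) for $\cU$. On $J_3$ it is (E2) for $\cU-j$, whose position ranges in $[1-f,0]$. On $J_5$ the requirement is that $\cU-u$, whose position ranges in $[-2f,f+1]$, satisfies (E3) and has no principal maximal element. Hence the total contribution $\gamma(T)$ of these three intervals does not depend on $j$. They contain $5f+3\leq8f$ positions, and so $\gamma(T)\leq8f\lambda(T)$.
\end{proof}

\section{The growth of $\Xi$}
We can now prove the main result of the paper.

\begin{teor}\label{teor:main}
Let
\[
c:=\frac23+\sum_T\frac1{\lambda(T)},
\]
where $T$ ranges over the symmetric numerical semigroups different from $\N$. Then the series converges, and
\[
\Xi(n)=cn+O(\sqrt n).
\]
The error term is optimal: $\liminf_{n\to\infty}(\Xi(n)-cn)/\sqrt n\geq2\sqrt2/3$.
\end{teor}
\begin{proof}
The series converges by Lemmas \ref{lemma:slope} and \ref{lemma:series}. Let $L_T(n)$ be the number of $j>2F(T)$ such that $\sigma(S(T,j))\leq n$. By Theorem \ref{teor:linear},
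\[
0\leq\frac n{\lambda(T)}-L_T(n)\leq\min\left\{9F(T),\frac n{\lambda(T)}\right\}\leq9F(T)\left(\frac n{\lambda(T)}\right)^{1/3}.
\]
Since $F(T)<2g(T)$ and $\lambda(T)\geq2^{\nu(T)}$, Lemma \ref{lemma:series} gives
\begin{equation}\label{eq:sum}
\sum_T\left|L_T(n)-\frac n{\lambda(T)}\right|=O(n^{1/3}).
\end{equation}
Linear semigroups have even multiplicity, and distinct pairs $(T,j)$ give distinct semigroups. Hence, by Theorem \ref{teor:structure},
\[
0\leq\Xi(n)-\Xi_3(n)-\sum_TL_T(n)=O(\sqrt n).
\]
Both claims now follow from \eqref{eq:three} and \eqref{eq:sum}.
\end{proof}

\begin{cor}\label{cor:mult}
The elements of $\cS(n)$ are distributed among the multiplicities as follows.
\begin{enumerate}[(a)]
\item If $\mu\geq4$ is even, then $\Xi_\mu(n)=c_\mu n+O(\sqrt n)$, where $c_\mu>0$ is the sum of $1/\lambda(T)$ over the symmetric semigroups $T$ of multiplicity $\mu/2$.
\item At most $n^{1/3+o(1)}$ elements of $\cS(n)$ have odd multiplicity larger than $3$.
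\item At most $\exp(O((\log\log n)^2))$ elements of $\cS(n)$ have multiplicity coprime to $6$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Theorem \ref{teor:structure} and \eqref{eq:sum}; the sum is nonempty because $\langle\mu/2,\mu/2+1\rangle$ is symmetric. Since the period divides the multiplicity, (b) and (c) follow from Propositions \ref{prop:period} and \ref{prop:d3} and Lemma \ref{lemma:count}.
\end{proof}

To estimate $c$, we compute the slopes in multiplicity $4$. Linear growth in the first few of these families was observed experimentally in \cite{sp-survey}.

\begin{ex}\label{ex:four}
Let $T_g:=\langle2,2g+1\rangle$. For $g\geq1$ these are the symmetric semigroups of multiplicity $2$. We have $f=2g-1$, $T_g'=T_{g-1}$, $M=T_{g-1}+2$ and
\[
S(T_g,j)=\langle4,\ 4g+2,\ 2j+5,\ 2j+4g+3\rangle.
\]
For every $g\geq0$, the ideals of $T_g$ are the sets $I(x,y):=\{x,y\}+2\cdot\N$, with $x$ even, $y$ odd and $|y-x|\leq2g+1$.

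We first compute $\alpha(T_g)$. Given a cut and an odd $e$ with $|e|\leq2g+1$, let $x_e$ be the least even $x$ such that $I(x,x+e)$ is in the cut. These $2g+2$ numbers determine the cut. Any inclusion of ideals can be refined into steps that increase $x$ or $y$ by $2$, so the only constraints on them are $x_e-x_{e+2}\in\{0,2\}$. Thus there are $2^{2g+1}$ cuts up to even translations, and $\alpha(T_g)=4^g$.

Now let $g\geq1$. For an ideal $A$ of $T_{g-1}$, the condition $B+M\subseteq A$ means $B+2\subseteq A$. Hence $\Pi$ consists of the pairs $(I(2,x+2),I(0,y))$, with $x,y$ odd, $|x|\leq f$ and $x\leq y\leq f+2$. Setting $s:=(f+2-x)/2$ and $t:=(f+2-y)/2$, we identify $\Pi$ with
\[
\{(s,t)\mid1\leq s\leq2g,\ 0\leq t\leq s\},
\]
ordered componentwise. If $t<s$, then $B\setminus A=\{0\}$. If $t=s$, then $B\setminus A=\{0,x\}$, and translation by $-x$ sends $(s,s)$ to $(2g+1-s,2g+1-s)$. Therefore a nonempty down-set is admissible if and only if it has no maximal element $(s,s)$ with $s\leq g$.

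Adjoin the point $(0,0)$ to $\Pi$. As in Lemma \ref{lemma:slope}, the down-sets of the resulting triangle correspond, through their row lengths, to the subsets of $\{1,\ldots,2g+1\}$. All but two of them come from nonempty down-sets of $\Pi$. The point $(s,s)$ is maximal exactly when the subset has $s+1$ elements and contains $1$, which happens in $\binom{2g}s$ cases. By Lemma \ref{lemma:boundary},
\[
\beta(T_g)=2^{2g+1}-2-\sum_{s=1}^g\binom{2g}s=3\cdot2^{2g-1}-\binom{2g-1}g-1.
\]
It follows that
\[
\lambda(T_g)=5\cdot4^{g-1}\left(3\cdot2^{2g-1}-\binom{2g-1}g-1\right).
\]
The first three slopes are $20$, $400$ and $6800$. Using $\beta(T_g)\geq4^g$ for $g\geq4$, we obtain
\[
0.0526<c_4=\sum_{g\geq1}\frac1{\lambda(T_g)}<0.052661.
\]
\end{ex}

\begin{prop}\label{prop:value}
We have $0.719<c<0.72$.
\end{prop}
\begin{proof}
Let $T$ be symmetric, of multiplicity at least $3$ and genus $g$. Then $g\geq3$, and by symmetry $T$ is determined by $T\cap[3,g-1]$. So there are at most $2^{g-3}$ such semigroups of genus $g$. The down-set $\{1,2\}$ of $G(T)$ is not generated by one element, so $\nu(T)\geq g+2$. By Lemma \ref{lemma:slope}, these semigroups contribute to $c$ at most
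\[
\sum_{g\geq3}\frac{2^{g-3}}{2^{g+2}4^g}=\frac1{1536}<0.000652.
\]
Hence $\frac23+c_4<c<\frac23+c_4+0.000652$, and the claim follows from Example \ref{ex:four}.
\end{proof}

\begin{cor}\label{cor:density}
The set of positive integers that are not the number of star operations of any numerical semigroup has lower density larger than $0.28$.
\end{cor}
\begin{proof}
The function $\sigma$ takes at most $\Xi(n)+1$ values in $[1,n]$, so the lower density is at least $1-c$.
\end{proof}

\end{document}
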